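# Berry–Esseen and operator-norm central limit theorems for operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves proved that the tensor powers of an operator, tested on polynomials of the normalized sum, converge weakly to a Gaussian operator. We strengthen this in three ways. Under his hypotheses we prove the rate $N^{-1/2}$ and characterize convergence in total variation. For $L^2$ contractions, with no positivity assumption, we prove a sharp Berry–Esseen theorem with an absolute constant. For contractions with a spectral gap we prove convergence in operator norm at the optimal rate, and we determine exactly the measures for which this holds.

## 1. Introduction

Throughout, $\alpha$ and $\beta$ are probability measures on $\mathbb R$ with mean $0$ and variance $1$, and $\gamma$ is the standard Gaussian measure. Let $H_k$ be the monic Hermite polynomials, $h_k=H_k/\sqrt{k!}$, and $T_\rho h_k=\rho^kh_k$. Write $\hat\mu(t)=\int e^{itx}d\mu$ and $S_N=(x_1+\dots+x_N)/\sqrt N$. For a linear operator $K$ put
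$$B_N(f,g)=\int K^{\otimes N}[f(S_N)]\;g(S_N)\,d\alpha^{\otimes N}.$$

### Known results

Generalizing Beckner's two-point method [Be], Gonçalves [G, Theorem 1] considers the following hypothesis.

**(G)** The measure $\alpha$ has all moments, $K:\mathbb C[x]\to L^q(\alpha)$ for some $q>1$, and the numbers $K_{l,m}=\int K(H_l)H_m\,d\alpha$ satisfy $K_{0,0}=1$, $K_{0,1}=K_{1,0}=0$ and $\operatorname{Re}K_{0,2}>-1$.

He proves that $B_N(f,g)\to\int \mathcal Cf\cdot g\,d\gamma$ for polynomials $f,g$. The Gaussian operator $\mathcal C$ is determined by
$$\int \mathcal C(x^k)e^{itx}d\gamma=\partial_z^k e^{P(z,t)}\big|_{z=0},\qquad P=\tfrac12(1+K_{2,0})z^2+iK_{1,1}zt-\tfrac12(1+K_{0,2})t^2 .$$
His Theorem 2 allows continuous $g$ of polynomial growth, with $f$ still a polynomial, under an additional hypothesis.

**(H)** For some $p\in[1,q]$ and some $\beta$ with all moments, $\|Kf\|_{L^q(\alpha)}\le\|f\|_{L^p(\beta)}$ for all polynomials $f$.

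Both results concern fixed test functions and state no rate. To my knowledge they remain the best results for general $K$. The closest related work is the following.

- If $K$ is a Markov operator, $B_N$ is the law of a sum of random vectors, and the bivariate Berry–Esseen theorem applies [BR]. Its proof uses positivity, which already fails for Beckner's operator.
- Local limit theorems are known for convolution powers of complex sequences [RS, CF].
- Mehrabi, Lami and Wilde [MLW] prove a qualitative central limit theorem, in the strong topology, for a different construction involving bosonic channels.
- Huang and Ivanisvili [HI] complete the determination of when the two-point noise operator satisfies (H). This concerns the hypothesis, not the mode of convergence.

### New results

The first theorem has exactly the hypotheses of [G, Theorem 1]. Part (a) contains that theorem, because the Fourier transform of a polynomial is supported at $0$.

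**Theorem 1.** Assume (G) and let $\mu=(K1)\,\alpha$.

(a) There is $\delta>0$ with the following property. For each polynomial $f$ and integer $A\ge0$ there is $C$ such that
$$\Big|B_N(f,g)-\int\mathcal Cf\cdot g\,d\gamma\Big|\le\frac{C}{\sqrt N}\,\sup_x\frac{|g(x)|}{(1+|x|)^A}\tag{1}$$
for all $N$ and all continuous $g$ with Fourier transform supported in $[-\delta\sqrt N,\delta\sqrt N]$.

(b) The following are equivalent:

1. For every $f$ and $A$, (1) holds for all Borel $g$.
2. $B_N(1,g)\to\int\mathcal C1\cdot g\,d\gamma$ uniformly over Borel $g$ with $|g|\le1$.
3. $|\hat\mu(t)|<1$ for $t\ne0$, and the singular part of some $\mu^{*n}$ has total variation less than $1$.

The two main theorems allow both test functions to be rough, so $K$ must act on more than polynomials. Call $K:L^2(\beta)\to L^2(\alpha)$ a *unital contraction* if $\|K\|\le1$ and $K1=1$. Then $K^*1=1$, so $K$ preserves the mean-zero subspaces $L^2_0$. Put
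$$r(K)=\|K|_{L^2_0}\|,\qquad \rho=\int K(x)\,x\,d\alpha,\qquad B_\infty(f,g)=\int T_\rho f\cdot g\,d\gamma .$$
Every operator satisfying (G) and (H) extends to a unital contraction with $r(K)\le\sqrt{p/q}$ (Section 5). Define
$$\Delta_N(K)=\sup_{a,b}\big|(B_N-B_\infty)(1_{(-\infty,a]},1_{(-\infty,b]})\big|.$$

**Theorem 2 (Berry–Esseen theorem).** Let $m=\max\{3,\int x^4d\alpha,\int x^4d\beta\}$, $L=\sqrt{m/N}$ and $\sigma=\sqrt{1-(\operatorname{Re}\rho)^2}$.

(a) There is an absolute constant $C$ such that every unital contraction satisfies
$$\Delta_N(K)\le C\min\{L/\sigma^2,\;L^{1/3}\}.$$

(b) This is sharp in $N$ and $\sigma$ jointly. There are two-point measures $\alpha,\beta$ and a constant $c>0$ such that, for each $\rho\in[\frac12,1]$, some unital contraction with this $\rho$ has $\Delta_N\ge c\min\{L/\sigma^2,L^{1/3}\}$ for all $N$.

(c) If $\sup\{\Delta_N(K):\rho=0\}=O(N^{-1/2})$, the supremum being over unital contractions, then $\alpha$ and $\beta$ have finite fourth moments.

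Thus third moments, which suffice for Markov operators, do not suffice here.

For norm convergence we place all operators on one space. Given the measure $\beta$, let $\mathcal F_N\subset L^2(\beta^{\otimes N})$ be the space of functions of $S_N$, and let $E_N$ be the orthogonal projection onto it. Let $q_N$ be the nondecreasing map sending $\gamma$ to the law of $S_N$. Let $J_N^\beta$ be $E_N$ followed by the isometry $f(S_N)\mapsto f\circ q_N\in L^2(\gamma)$. Define
$$\mathcal K_N=J_N^\alpha K^{\otimes N}(J_N^\beta)^*.$$
This operator on $L^2(\gamma)$ represents $B_N$, since $B_N(f,g)=\int\mathcal K_N(f\circ q^\beta_N)\,(g\circ q_N^\alpha)\,d\gamma$.

For $h\in L^2(\beta)$ put
$$D_n(h)=\operatorname{dist}\big(h(x_1)+\dots+h(x_n),\,\mathcal F_n\big).$$
Let $\mathcal A=\bigcap_n\ker D_n$, and let $\pi$ be the orthogonal projection onto $\mathcal A$. The space $\mathcal A$ contains the space $\mathrm{Aff}$ of affine functions. We call $\beta$

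- *rigid* if $\mathcal A=\mathrm{Aff}$;
- *uniformly rigid* if there are $n,\kappa$ with $\operatorname{dist}(h,\mathrm{Aff})\le\kappa D_n(h)$ for all $h$.

The second condition is a form of the eigenvalue gap that Johnson [J] introduced to study Fisher information.

**Theorem 3 (convergence in operator norm).** Let $K$ be a unital contraction with $r(K)\le r<1$.

(a) If $\alpha,\beta$ are uniformly rigid, then $\|\mathcal K_N-T_\rho\|\le C(\alpha,\beta,r)\,N^{-1/2}$. This rate is optimal if $\alpha$ is a lattice measure and $\rho\neq0$.

(b) If $\alpha,\beta$ are rigid and $K$ is compact, then $\|\mathcal K_N-T_\rho\|\to0$.

(c) Both conditions are necessary. If $\alpha=\beta$ is not uniformly rigid, some $K$ with $r(K)=\frac12$ has $\|\mathcal K_N-T_\rho\|\ge\frac12$ for all $N$. If it is not rigid, $K$ can be taken of finite rank.

(d) Lattice measures are rigid, and uniformly rigid if finitely supported. Measures with a convolution power that is not purely singular are rigid, and uniformly rigid if they also satisfy a Poincaré inequality. In particular, log-concave measures are uniformly rigid.

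So for a given measure $\alpha=\beta$, either norm convergence fails for some $K$ with $r(K)<1$, or it holds for all such $K$ at rate $N^{-1/2}$. Failure does occur. For a measure with support $\{0,1,\sqrt2\}$, rescaled to mean $0$ and variance $1$, the sum determines how often each atom appears, so $\mathcal A=L^2$.

## 2. Proof of Theorem 1

This part uses classical Fourier methods. Part (b) is an analogue of Prokhorov's theorem.

**(a)** We may take $f=x^k$. By Hölder's inequality, the complex measures $\mu_j=K(x^j)\alpha$ have all moments. Write $B_N(f,g)=\int g\,d\nu_N$ and $\nu=(\mathcal Cf)\gamma$. With $\Phi(z,t)=\sum_{j\le k+2}\hat\mu_j(t)z^j/j!$, the multinomial theorem gives
$$\hat\nu_N(t)=\partial_z^k\,\Phi(z/\sqrt N,t/\sqrt N)^N\big|_{z=0}.\tag{2}$$

By (G), $\log\Phi=P+\mathcal E$ near the origin, where $\mathcal E$ is smooth and $\mathcal E=O(|z|^3+|t|^3)$. Choose $\delta$ so that $\hat\mu(t)\ne0$ and $|\mathcal E(0,t)|\le\frac14\operatorname{Re}(1+K_{0,2})t^2$ for $|t|\le3\delta$.

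Put $\mathcal E_N=N\mathcal E(z/\sqrt N,t/\sqrt N)$. For $z=0$ and $|t|\le3\delta\sqrt N$, this function and each of its partial derivatives are $O(N^{-1/2}(1+|t|)^3)$. Since $\hat\nu_N-\hat\nu=\partial_z^k[e^P(e^{\mathcal E_N}-1)]_{z=0}$, on this range
$$|\partial_t^j(\hat\nu_N-\hat\nu)|\le C_jN^{-1/2}e^{-ct^2}.$$

Take a smooth even $\chi$ with $1_{[-2\delta,2\delta]}\le\chi\le1_{[-3\delta,3\delta]}$, and define $\nu_N^\flat$ by $\hat\nu_N^\flat=\chi(t/\sqrt N)\hat\nu_N$. Then $\hat\nu^\flat_N-\hat\nu$ is $O(N^{-1/2})$ in the Sobolev space $H^{A+1}$. By Cauchy–Schwarz and Plancherel,
$$\int(1+|x|)^A\,d|\nu_N^\flat-\nu|=O(N^{-1/2}).\tag{3}$$
For $g$ as in (a) we have $\int g\,d\nu_N=\int g\,d\nu^\flat_N$, which proves (1).

**(b)** Clearly 1 implies 2. Under 2, the rescaled measures $\mu^{*N}$ converge in total variation to an absolutely continuous measure. Hence their singular parts tend to $0$, and $\hat\mu(t)^N\to0$ for $t\ne0$. This gives 3.

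Assume 3, and define a measure $\eta$ by $\hat\eta(t)=(1-\chi(2t))\hat\mu(t)$. A character of the measure algebra $M(\mathbb R)$ either evaluates the Fourier transform at a point or annihilates the ideal $L^1$. In both cases, condition 3 shows that its value at $\eta$ has modulus less than $1$. The spectrum is compact, so $\|\eta^{*N}\|$ decays exponentially.

The measure $x^j\eta^{*N}$ is a sum of $N^j$ convolution products, each containing the factor $\eta^{*(N-j)}$. As $\eta$ has all moments, every polynomially weighted norm of $\eta^{*N}$ also decays exponentially.

By (2), for $N\geq k$ the measure $\nu_N-\nu^\flat_N$ is a rescaled linear combination of measures $\eta^{*(N-k)}*\zeta$. The coefficients grow at most polynomially in $N$, and $\zeta$ ranges over a fixed finite set of measures with all moments. So the weighted norms of $\nu_N-\nu_N^\flat$ decay exponentially, and (3) gives 1. ∎

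## 3. Proof of Theorem 2

Esseen's smoothing inequality needs positivity. Replacing it by the $L^2$ bound on $K^{\otimes N}$ gives only the rate $N^{-1/4}$. To reach $N^{-1/2}$, we show that $K^{\otimes N}f(S_N)$ cannot concentrate its $L^2$ mass where $S_N$ lies in a short interval. This is estimate (8) below.

In Sections 3.1–3.4 all constants are absolute. In Sections 3.1–3.3 we assume $\sigma>0$. Put $\rho_0=\operatorname{Re}\rho$ and
$$Q(u,t)=u^2+t^2+2\rho_0ut=(t+\rho_0u)^2+\sigma^2u^2\ge\tfrac12\sigma^2(u^2+t^2).$$
The choice $\alpha=\beta=\gamma$, $K=T_\rho$ has fourth moments at most $m$, and for it $B_N=B_\infty$ for all $N$. Hence the estimates proved for $B_N$ also hold for $B_\infty$.

### 3.1 An almost orthogonality lemma

Let $\mathcal H=L^2(\alpha)\oplus L^2(\beta)$, with inner product linear in the first variable. Dilate $K$ to the isometry $Uf=Kf\oplus(I-K^*K)^{1/2}f$. Let $Y$ be multiplication by $x$ on the first summand and $0$ on the second. Put
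$$\Omega=U1=1\oplus0,\qquad \xi=Ux,\qquad\eta=Y\Omega,\qquad w_s=Ue^{isx}.$$
These are unit vectors, $\xi$ and $\eta$ are orthogonal to $\Omega$, and $\langle\xi,\eta\rangle=\rho$. Moreover,
$$\|Y\eta\|\le\sqrt m,\qquad\|w_s-\Omega\|\le|s|,\qquad\|\partial_s w_s-i\xi\|\le\sqrt m\,|s|.$$

**Lemma 4.** There are $c,c_0>0$ such that, if $ss'\ge0$ and $|s|,|s'|,|t|\le c_0\sigma/\sqrt m$, then
$$|\langle e^{itY}w_s,w_{s'}\rangle|\le e^{-cQ(s-s',t)}.$$

*Proof.* Put $u=s-s'$, $Q=Q(u,t)$, $\varepsilon=c_0\sigma$ and $\ell=|u|+|t|$. Then $\varepsilon\ell\le2c_0\sqrt Q$, so errors of size $O(\varepsilon\ell)$ can be absorbed by taking $c_0$ small. Write
$$D:=e^{itY}w_s-w_{s'}=(e^{itY}-1)\Omega+(w_s-w_{s'})+(e^{itY}-1)(w_s-\Omega).$$
The first two terms sum to $it\eta+iu\xi+O(\varepsilon\ell)$. For $\zeta\in\{\Omega,\eta\}$ we have $\|(e^{\pm itY}-1)\zeta\|\le\sqrt m|t|$, so the inner product of the third term with $\zeta$ is $O(\varepsilon\ell)$. Therefore
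$$\langle D,\Omega\rangle=O(\varepsilon\ell),\qquad\|D\|\ge|\langle D,\eta\rangle|\ge|t+\rho_0u|-C\varepsilon\ell.\tag{4}$$

Now regard $\mathcal H$ as a real Hilbert space. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the real span of $\Omega$ and $i\eta$. Then $\|\Pi(i\xi)\|=\sigma$.

Since $I-\Pi$ is the sum of the real projections onto $\Omega$ and $i\eta$, the commutator $[\Pi,e^{itY}]$ has norm at most $4\sqrt m|t|$. Also $[\Pi,e^{itY}]\Omega=\Pi e^{itY}\Omega=O(\varepsilon|t|)$. Writing $w_s=\Omega+(w_s-\Omega)$, we get
$$\|\Pi e^{itY}w_s\|=\|\Pi w_s\|+O(\varepsilon\ell).$$

For $s\neq0$, both $\Pi w_s/s$ and $\Pi\partial_sw_s$ lie within $c_0\sigma$ of $\Pi(i\xi)$. Hence $\partial_s\|\Pi w_s\|$ has the sign of $s$ and modulus at least $\sigma/2$. Since $ss'\ge0$, it follows that
$$\|D\|\ge\big|\|\Pi e^{itY}w_s\|-\|\Pi w_{s'}\|\big|\ge\tfrac12\sigma|u|-C\varepsilon\ell .$$
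Together with (4), this gives $\|D\|\ge\sqrt Q/3$.

Finally, let $|\lambda|=1$ and $d=\|e^{itY}w_s-\lambda w_{s'}\|=\|D+(1-\lambda)w_{s'}\|$. Pairing with $\Omega$, and using (4) and $|\langle w_{s'},\Omega\rangle|\ge\frac12$, gives $|1-\lambda|\le2d+C\varepsilon\ell$. Thus $\|D\|\le3d+C\varepsilon\ell$, and so $d\ge\sqrt Q/10$. The minimum of $d^2$ over $\lambda$ is $2-2|\langle e^{itY}w_s,w_{s'}\rangle|$, which proves the lemma. ∎

Put $T=c_0\sigma/L$. We may assume $T\ge1$, since $\Delta_N\le2$. On $\mathcal H^{\otimes N}$ let $Y_N=N^{-1/2}\sum_jY^{(j)}$, and let $W_s=U^{\otimes N}e^{isS_N}=w_{s/\sqrt N}^{\otimes N}$. Lemma 4 gives
$$|\langle e^{itY_N}W_s,W_{s'}\rangle|\le e^{-cQ(s-s',t)}\qquad(ss'\ge0,\ \ |s|,|s'|,|t|\le T).\tag{5}$$

### 3.2 Smoothing without positivity

Let $f=1_{(-\infty,a]}$. Fix a smooth even $\chi$ supported in $[-1,1]$ with $0\le\chi\le1$ and $\chi(0)=1$. Let $f_0$ be the convolution of $f$ with the kernel whose Fourier transform is $\chi(\cdot/T)$, and let $f_1=f-f_0$. Fourier inversion gives
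$$f_0(x)=\kappa_a+\int c_a(s)\frac{e^{isx}-1_{|s|\le1}}{s}\,ds,\qquad c_a(s)=\frac{i}{2\pi}\chi(s/T)e^{-isa}.\tag{6}$$
Here $\kappa_a=\frac12+\frac1{2\pi}\int_{-1}^1\chi(s/T)\frac{\sin sa}{s}ds$ is bounded by an absolute constant. Split $g=1_{(-\infty,b]}=g_0+g_1$ in the same way.

Fix a function $\theta\asymp(1+x^2)^{-1}$ with Fourier transform supported in $[-1,1]$, for example the convolution of $(1+x^2)^{-1}$ with the Fejér kernel. Then $|f_1(x)|\le C\theta(T(x-a))$, and similarly for $g_1$. Taking $s'=0$ and either $s=0$ or $t=0$ in (5) bounds the characteristic function of $S_N$ under either product measure. Hence, under either measure,
$$\sup_a\mathbb E\,\theta(T(S_N-a))\le C/T,\qquad\|f_1(S_N)\|_2^2+\|g_1(S_N)\|_2^2\le C/T.\tag{7}$$

We claim that
$$\int|K^{\otimes N}f(S_N)|^2\,\theta(T(S_N-b))\,d\alpha^{\otimes N}\le\frac C{\sigma T}.\tag{8}$$
Define a seminorm on $\mathcal H^{\otimes N}$ by $[V]^2=\langle\theta(T(Y_N-b))V,V\rangle$. Fourier inversion gives
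$$[V]^2\le\frac CT\int_{-T}^T|\langle e^{itY_N}V,V\rangle|\,dt .$$
The subspace $L^2(\alpha)^{\otimes N}$ reduces $Y_N$, which acts on it as multiplication by $S_N$. So the left side of (8) is at most $[U^{\otimes N}f(S_N)]^2$. We estimate the pieces of $f$ separately, using (6).

- By (7), $f_1$ and the constant $\kappa_a$ each contribute $O(T^{-1/2})$ to the seminorm.
- For $|s|\le1$ and $V=W_s-W_0$, the bound $\|V\|\le|s|$ and (5) give $|\langle e^{itY_N}V,V\rangle|\le\min(s^2,Ce^{-ct^2})$. Thus $[V]\le C(|s|/T)^{1/2}$. Integrating against $ds/|s|$ gives $O(T^{-1/2})$.
- For $V=\int_1^Tc_a(s)W_s\,ds/s$, (5) and Young's inequality give
$$[V]^2\le\frac CT\int_1^\infty\!\!\int_1^\infty e^{-c\sigma^2(s-s')^2}\frac{ds\,ds'}{ss'}\le\frac C{\sigma T}.$$
The range $[-T,-1]$ is treated in the same way.

This proves (8). By (7), (8) and Cauchy–Schwarz, $|B_N(f,g_1)|\le C\sigma^{-1/2}/T$. The transpose $g\mapsto\overline{K^*\bar g}$ is a unital contraction with the same $\rho$, so $|B_N(f_1,g)|$ obeys the same bound. Also $|B_N(f_1,g_1)|\le C/T$ by (7). Therefore
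$$|B_N(f,g)-B_N(f_0,g_0)|\le CL\sigma^{-3/2},\tag{9}$$
and the same holds for $B_\infty$.

### 3.3 The smoothed functions

For $|s|,|t|\le T$ put $R=|s|+|t|$ and $Q=Q(s,t)$. Then $Q\le R^2\le N$. Let
$$\phi(s,t)=\int K(e^{isx/\sqrt N})e^{itx/\sqrt N}d\alpha,\qquad\phi_*=\phi(s,0)\phi(0,t),\qquad\Gamma=\phi^N-\phi_*^N.$$
A tilde denotes the corresponding Gaussian quantity. By (6),
$$B_N(f_0,g_0)-B_N(f_0,1)B_N(1,g_0)=\iint c_a(s)c_b(t)\,\Gamma(s,t)\frac{ds\,dt}{st}.\tag{10}$$

The function $e^{isx/\sqrt N}$ minus its mean has $L^2$ norm at most $|s|/\sqrt N$. It lies within $\sqrt m\,s^2/N$ of $isx/\sqrt N$. Hence
$$N|\phi-\phi_*|\le|st|,\qquad N(\phi-\phi_*)=-\rho st+O(L|st|R).$$
Third absolute moments are at most $\sqrt m$, so Taylor's formula gives $N|\phi_*-\tilde\phi_*|\le CLR^3$. It follows that also $N|\phi-\tilde\phi|\le CLR^3$. After decreasing $c$, Lemma 4 gives
$$|\phi|,|\tilde\phi|\le e^{-cQ/N},\qquad|\phi_*|,|\tilde\phi_*|\le e^{-c(Q+R^2)/N}.$$

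Write $\Gamma=N(\phi-\phi_*)M$ with $M=\frac1N\sum_{j=0}^{N-1}\phi^{N-1-j}\phi_*^j$. Then $|M|\le Ce^{-cQ}$. Telescoping each product gives
$$|M-\tilde M|\le CLR^3e^{-cQ}\,\frac1N\sum_{j\ge0}e^{-cjR^2/N}\le CLR\,e^{-cQ}.$$
Thus $|\Gamma-\tilde\Gamma|\le CL|st|Re^{-cQ}$.

Since $\iint Re^{-cQ}ds\,dt\le C\sigma^{-2}$, the quantity (10) is within $CL/\sigma^2$ of its Gaussian counterpart. By the classical Berry–Esseen theorem, $B_N(f_0,1)$ and $B_N(1,g_0)$ are within $CL$ of theirs. With (9) we obtain
$$\Delta_N(K)\le CL/\sigma^2.\tag{11}$$

### 3.4 The uniform bound

Now allow $\sigma=0$. We may assume $L<1$. Put $\lambda=1-L^{2/3}$, and on either space define $\mathcal Nh=\lambda h+(1-\lambda)\mathbb Eh$. Then $K\mathcal N=\mathcal NK$. So $K^{\otimes N}$ intertwines the positive semidefinite operators $G=I-\mathcal N^{\otimes N}$, and hence also their square roots. Replacing $K$ by $K\mathcal N$ therefore changes $B_N(f,g)$ by at most
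$$\langle Gf(S_N),f(S_N)\rangle^{1/2}\langle Gg(S_N),g(S_N)\rangle^{1/2}.$$

Let $Z,Z'$ be standard Gaussians with correlation $\lambda$. Applying (11) to $\mathcal N$ gives
$$\langle Gf(S_N),f(S_N)\rangle\le\mathbb P(Z\le a<Z')+\frac{CL}{1-\lambda}\le C\sqrt{1-\lambda}+\frac{CL}{1-\lambda}\le CL^{1/3},$$
and similarly for $g$. The same argument with $I-T_\lambda$ shows that replacing $T_\rho$ by $T_{\lambda\rho}$ changes $B_\infty(f,g)$ by $O(L^{1/3})$. Finally, (11) gives $\Delta_N(K\mathcal N)\le CL/(1-\lambda)=CL^{1/3}$. This proves (a).

### 3.5 Sharpness

Writing Schwartz functions $f,g$ as integrals of indicators gives
$$|(B_N-B_\infty)(f,g)|\le\Delta_N\|f'\|_{L^1(dx)}\|g'\|_{L^1(dx)}.\tag{12}$$

**(b)** Let $\alpha$ be uniform on $\{\pm1\}$, let $\beta$ be a two-point measure with third moment $m_3>0$, and let $K(a+bx)=a+\rho bx$. Then
$$\int K(e^{isx})e^{itx}d\alpha=\hat\beta(s)\hat\alpha(t)-\rho\hat\beta'(s)\hat\alpha'(t).$$
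Expanding the logarithm gives, for $(|s|+|t|)/\sqrt N$ small and uniformly in $\rho$,
$$B_N(e^{isx},e^{-itx})=\exp\Big(-\frac{(s-t)^2}2-(1-\rho)st+\frac{im_3s^2(3\rho t-s)}{6\sqrt N}+O\Big(\frac{s^4+t^4}N\Big)\Big).$$
Let $\Lambda=c_1\min(1/\sigma,N^{1/6})$, with $c_1$ small and fixed. For $s,t\in[\Lambda,1.1\Lambda]$ we have $3\rho t-s\ge0.4\Lambda$. So the imaginary part of this expression is at least $c\Lambda^3N^{-1/2}e^{-(s-t)^2/2}$.

Fix a nonzero smooth $\vartheta\ge0$ supported in $[1,1.1]$. Take $f(x)=\int\vartheta(s)e^{i\Lambda sx}ds$ and $g=\bar f$. Then $\|f'\|_{L^1(dx)}$ does not depend on $\Lambda$, and $B_\infty(f,g)$ is real. Since $\Lambda\ge c_1$, integration gives $\operatorname{Im}B_N(f,g)\ge c\Lambda^2N^{-1/2}$. Now (12) proves (b).

**(c)** For a unit vector $\zeta\perp\mathrm{Aff}$ in $L^2(\beta)$ and $|z|\le1$, the operator $K_zh=\int h\,d\beta+z\langle h,\zeta\rangle x$ is a unital contraction with $\rho=0$. Take $f=e^{-x^2}$ and $g=xe^{-x^2}$, and put $u_N(x)=N\,\mathbb E[f(S_N)\mid x_1=x]$. Then $B_N(f,g)$ is a polynomial in $z$ with linear coefficient
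$$N^{-1/2}\langle u_N,\zeta\rangle\int S_N\,g(S_N)\,d\alpha^{\otimes N}.$$
The last integral has a positive limit, and $B_\infty$ does not depend on $z$. So (12) and Cauchy's estimate show that $\operatorname{dist}(u_N,\mathrm{Aff})$ is bounded.

By Taylor's formula, $v_N=u_N-u_N(0)-u_N'(0)x$ converges pointwise to $\frac12x^2\int f''d\gamma$, and $\int f''d\gamma\ne0$. Choose affine $l_N$ with $\|v_N-l_N\|_2$ bounded. Then $l_N$ is bounded in probability, so its coefficients are bounded. Passing to a subsequence and applying Fatou's lemma gives $x^2\in L^2(\beta)$. Transposition gives the same for $\alpha$. ∎

## 4. Proof of Theorem 3

We may assume $r>0$. We first replace $K$ by $\pi K\pi$, and then compare elementary symmetric polynomials with Hermite polynomials.

### 4.1 Reduction to $\pi K\pi$

A function $F\in\mathcal F_N$ has an orthogonal Hoeffding decomposition $F=\sum_{A\subset\{1,\dots,N\}}F_{|A|}(x_A)$. Here $F_k\in(L_0^2)^{\otimes k}$ is symmetric and $\|F\|^2=\sum_k\binom Nk\|F_k\|^2$. If $\|F\|\le1$, then
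$$\|F_1\|\le N^{-1/2},\qquad D_n(F_1)\le n/N\quad\text{for all }n.\tag{13}$$

The second bound is the argument of [DKS] as refined in [J]. For $n\le N$, the function $\mathbb E[F\mid x_1,\dots,x_n]-F_0$ lies in $\mathcal F_n$. Its squared distance from $\sum_{i\le n}F_1(x_i)$ is $\sum_{k\ge2}\binom nk\|F_k\|^2$. This is at most $(n/N)^2$, because $\binom nk\le(n/N)^k\binom Nk$. For $n>N$, use $D_n(F_1)\le\sqrt n\|F_1\|$.

Let $G=K(I-\pi)$, and put
$$\varepsilon_N=\sup\{\sqrt N\|GF_1\|:F\in\mathcal F_N,\ \|F\|\le1\}\le1 .$$
If $\beta$ is uniformly rigid, (13) gives $\varepsilon_N\le\kappa n/\sqrt N$.

If $K$ is compact, then $\varepsilon_N\to0$ for every $\beta$. Indeed, each $D_n$ is a continuous seminorm and so is weakly lower semicontinuous. By (13), any sequence of functions $\sqrt NF_1$ with $N\to\infty$ is bounded, and all its weak limit points lie in $\mathcal A$. The operator $G$ is compact and vanishes on $\mathcal A$.

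The next lemma passes from the first Hoeffding component to all of them.

**Lemma 5.** If $M-1$ is binomial with parameters $N-1$ and $1-r$, then
$$\|(K^{\otimes N}-(K\pi)^{\otimes N})E_N\|^2\le C_r\,\mathbb E[N\varepsilon_M^2/M].$$

*Proof.* Let $F\in\mathcal F_N$ with $\|F\|=1$, and let $G_1$ denote $G$ acting in the first variable. Telescoping and symmetry give
$$\|(K^{\otimes k}-(K\pi)^{\otimes k})F_k\|\le kr^{k-1}\|G_1F_k\|.$$
Both tensor powers preserve the Hoeffding decomposition. So, with $C_r=\sup_kkr^{k-1}$,
$$\|(K^{\otimes N}-(K\pi)^{\otimes N})F\|^2\le C_rN\sum_{k\ge1}\binom{N-1}{k-1}r^{k-1}\|G_1F_k\|^2 .$$

Let $A\subset\{2,\dots,N\}$ contain each index independently with probability $r$. Since $G1=0$, the last sum is the average over $A$ of $\|G_1\mathbb E[F\mid x_1,x_A]\|^2$. For fixed $x_A$, the function $F$ depends only on the sum of the other $M=N-|A|$ variables. Applying the definition of $\varepsilon_M$ and integrating over $x_A$ bounds this squared norm by $\varepsilon_M^2/M$. ∎

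The probability that $M<(1-r)N/2$ is exponentially small in $N$. Applying Lemma 5 to $K$, and then to $(K\pi)^*$, we obtain
$$\|E_N(K^{\otimes N}-(\pi K\pi)^{\otimes N})E_N\|=\begin{cases}O(N^{-1/2})&\text{if }\alpha,\beta\text{ are uniformly rigid},\\ o(1)&\text{if }K\text{ is compact}.\end{cases}\tag{14}$$

### 4.2 Two lemmas

**Lemma 6.** A uniformly rigid measure satisfies $\int e^{c|x|}d\beta<\infty$ for some $c>0$.

*Proof.* Suppose not, and fix $\varepsilon\in(0,1)$. For each $\lambda>0$ we can choose $b$ so that $h=e^{\lambda\min(|x|,b)}$ satisfies $\|h-1\|_2=\varepsilon$. Put $v=h-1\ge0$. As $\lambda\to0$, we have $v\to0$ pointwise, hence weakly in $L^2$ and strongly in $L^1$. Thus $\operatorname{dist}(h,\mathrm{Aff})\to\varepsilon$.

Write $v_i=v(x_i)$ and $\Sigma=x_1+\dots+x_n$. Since $\log h$ is even and subadditive, for each $i$
$$(1+v_i)\Big(1-\sum_{j\ne i}v_j\Big)\le\frac{1+v_i}{\prod_{j\ne i}(1+v_j)}\le h(\Sigma)\le\prod_j(1+v_j).$$
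Choose $i$ with $v_i$ maximal, so that $v_j\le\sqrt{v_iv_j}$. This gives
$$\Big|h(\Sigma)-1-\sum_jv_j\Big|\le\sum_{|A|\ge2}\prod_{j\in A}v_j+2\sum_{j<l}\sqrt{v_jv_l}.$$
Taking $L^2$ norms, $D_n(h)\le C_n(\varepsilon^2+\|v\|_1)$. Letting $\lambda\to0$ gives $\varepsilon\le\kappa C_n\varepsilon^2$, which is false for small $\varepsilon$. ∎

Let $e_k=\binom Nk^{-1/2}\sum_{|A|=k}\prod_{j\in A}x_j$ for $k\le N$, and $e_k=0$ for $k>N$. The comparison of $e_k$ with Hermite polynomials goes back to [Be]. We need a version that is uniform in $k$.

**Lemma 7.** For each $k$, $\|J_Ne_k-h_k\|\to0$. If $\beta$ has an exponential moment, then for every $\varepsilon>0$
$$\|J_Ne_k-h_k\|\le C_{\beta,\varepsilon}\,e^{\varepsilon k}N^{-1/2}\quad\text{for all }k,N.$$

*Proof.* Couple $X\sim\beta^{\otimes N}$ with $Z\sim\gamma$ so that $S_N=q_N(Z)$ and $X,Z$ are conditionally independent given $S_N$. Then $(J_Ne_k)(Z)=\mathbb E[e_k(X)\mid Z]$. So it suffices to bound $d_k=\|e_k(X)-h_k(Z)\|_2\le2$. We use the generating functions
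$$\Psi_N(z)=\prod_j\Big(1+\frac{zX_j}{\sqrt N}\Big)=\sum_ka_ke_k\frac{z^k}{\sqrt{k!}},\qquad\Psi(z)=e^{zZ-z^2/2}=\sum_kh_k(Z)\frac{z^k}{\sqrt{k!}},$$
where $a_k=\prod_{j<k}(1-j/N)^{1/2}\in[1-k^2/N,1]$ for $k\le N$.

In probability, $S_N-Z\to0$, $N^{-1}\sum X_j^2\to1$ and $N^{-1/2}\max|X_j|\to0$. Taking logarithms shows that $\Psi_N-\Psi\to0$ locally uniformly, in probability. So $e_k-h_k(Z)\to0$ in probability. This difference is bounded in $L^2$ and the law of $h_k(Z)$ is fixed, so $\mathbb E[(e_k-h_k(Z))h_k(Z)]\to0$. Both variables have norm $1$, so $d_k\to0$.

For the quantitative bound we may assume that $N$ is large and $1\le k\le N^{1/3}$, since $d_0=0$ and otherwise $d_k\le2$ suffices. Let $|z|^2=k$ and $w=z/\sqrt N$, so that $N|w|^3\le1$. In $L^2(\beta)$ put
$$v=e^{wx-w^2/2}-1-wx,\qquad u_\tau=1+wx+\tau v\quad(0\le\tau\le1).$$
Then $\|v\|=O(|w|^2)$ and $\int v\,d\beta=O(|w|^3)$. Hence $\langle v,u_\tau\rangle=O(|w|^3)$ and $\|u_\tau\|^2=1+|w|^2+O(|w|^3)$. Consequently
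$$\|\partial_\tau u_\tau^{\otimes N}\|^2=N\|v\|^2\|u_\tau\|^{2N-2}+N(N-1)|\langle v,u_\tau\rangle|^2\|u_\tau\|^{2N-4}\le Ck^3e^k/N.$$
Integrating in $\tau$ gives
$$\|\Psi_N(z)-e^{zS_N-z^2/2}\|_2\le Ck^{3/2}e^{k/2}N^{-1/2}.$$

Next, with $a=\operatorname{Re}z$,
$$|e^{zS_N}-e^{zZ}|\le|z|\,|S_N-Z|\,(e^{aS_N}+e^{aZ}).$$
Since $|a|^3\le\sqrt N$, expanding the moment generating function gives $\|e^{aS_N}+e^{aZ}\|_{2+2\varepsilon}\le Ce^{(1+\varepsilon)a^2}$. Bobkov's theorem [Bo] states that if $p\ge1$ and $\int|x|^{p+2}d\beta<\infty$, then the Wasserstein distance $\|q_N(Z)-Z\|_p$ is $O(N^{-1/2})$. By Hölder's inequality,
$$\|e^{zS_N-z^2/2}-\Psi(z)\|_2\le C\sqrt k\,e^{(1/2+\varepsilon)k}N^{-1/2}.$$

Apply Cauchy's estimate to $\Psi_N-\Psi$ on the circle $|z|^2=k$, and use $k!\le e\sqrt k\,(k/e)^k$. This gives $\|a_ke_k-h_k(Z)\|_2\le Ck^2e^{\varepsilon k}N^{-1/2}$. Since $1-a_k\le k^2/N$ and $\varepsilon$ is arbitrary, the lemma follows. ∎

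### 4.3 Parts (a), (b) and (c)

If $\alpha,\beta$ are rigid, then $\pi K\pi$ sends $1$ to $1$, $x$ to $\rho x$, and $\mathrm{Aff}^\perp$ to $0$. On symmetric functions we therefore have $(\pi K\pi)^{\otimes N}=\sum_k\rho^k\langle\cdot,e_k\rangle e_k$. Since $T_\rho=\sum_k\rho^k\langle\cdot,h_k\rangle h_k$ and $|\rho|\le r$,
$$\|J^\alpha_N(\pi K\pi)^{\otimes N}(J_N^\beta)^*-T_\rho\|\le\sum_kr^k\big(\|J_N^\alpha e_k-h_k\|+\|J_N^\beta e_k-h_k\|\big).$$
By Lemma 7 and dominated convergence, the right side tends to $0$. For uniformly rigid measures it is $O(N^{-1/2})$, by Lemmas 6 and 7 with $re^\varepsilon<1$. Together with (14), this proves (b) and the bound in (a).

If $\alpha$ is a lattice measure, then $\mathcal K_Nh_1$ is constant on each of $O(\sqrt N)$ intervals partitioning $[-1,1]$. Its distance from $T_\rho h_1=\rho x$ is therefore at least $c|\rho|N^{-1/2}$. This proves optimality.

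For (c), let $P$ be the projection onto $\mathrm{Aff}^\perp$, and let $Kh=\int h\,d\beta+\frac12Ph$. Then $\rho=0$. Fix $N$. If $\beta$ is not uniformly rigid, there are unit vectors $h\perp\mathrm{Aff}$ with $D_N(h)$ arbitrarily small. The unit vector $N^{-1/2}\sum h(x_i)$ has mean zero, is arbitrarily close to $\mathcal F_N$, and is an eigenvector of $K^{\otimes N}$ with eigenvalue $\frac12$. So $\mathcal K_N$ has norm at least $\frac12$ on $L^2_0(\gamma)$, where $T_0$ vanishes. If $\beta$ is not rigid, take a unit vector $h\in\mathcal A\cap\mathrm{Aff}^\perp$ and let $P$ be the projection onto $\mathbb Ch$ instead.

### 4.4 Part (d)

*Lattice measures.* For atoms $x<y<z$ there are positive integers $j,k$ with $jx+kz=(j+k)y$. Any $h\in\mathcal A$ then satisfies $jh(x)+kh(z)=(j+k)h(y)$, so $h$ is affine.

Conditioning shows that $D_n\le D_{n+1}$. If the support is finite, it follows that $\ker D_n=\mathrm{Aff}$ for some $n$. Equivalence of norms in finite dimensions gives uniform rigidity.

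*Measures with a convolution power that is not purely singular.* The convolution of two bounded integrable functions is continuous. So some $\beta^{*n}$ dominates a positive multiple of Lebesgue measure on a bounded open interval $I$.

Let $h\in\mathcal A$, and write $\sum_{i\le l}h(x_i)=f_l(\sum_{i\le l}x_i)$. Then $f_n\in L^2(I)$, and $f_{2n}(x+y)=f_n(x)+f_n(y)$ almost everywhere on $I^2$. Applying $\partial_x-\partial_y$ in the sense of distributions shows that $f_n$ is affine on $I$. After subtracting an affine function from $h$, we may assume $f_n=0$ on $I$.

Then, for $\beta$-almost every $x$ and every $l$, we have $f_{ln+1}=h(x)$ Lebesgue-almost everywhere on $x+lI$. For any two such points $x$, these intervals overlap when $l$ is large. So $h$ is constant, and $\beta$ is rigid.

Suppose also that $\operatorname{Var}_\beta g\le C\int|g'|^2d\beta$ for smooth Lipschitz $g$. We adapt an argument of Johnson and Barron [JB]. Given $h\in L^2(\beta)$ and a bounded Borel $f$, put
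$$d=\Big\|f(x_0+\dots+x_n)-\sum_{i=0}^nh(x_i)\Big\|_2 .$$
Condition on $x_0=x$ and $x_1+\dots+x_n=y$. This shows that, for some $H\in L^2(I)$, the function $f(x+y)-h(x)-H(y)$ has norm at most $Cd$ in $L^2(\beta\otimes dy|_I)$.

Fix $k\in C_c^\infty(I)$ with $\int k=1$, and let $g(x)=\int f(x+y)k(y)\,dy$. Integrating in $y$ against $k$ and against $k'$ gives constants $b_0,b_1$ with
$$\|g-h-b_0\|_2+\|g'-b_1\|_2\le Cd .$$
The Poincaré inequality for $g-b_1x$ gives $\operatorname{dist}(h,\mathrm{Aff})\le Cd$. The infimum of $d$ over $f$ is $D_{n+1}(h)$, so $\beta$ is uniformly rigid. ∎

## 5. Hypercontractive operators

Assume (G) and (H). Since $\int K1\,d\alpha=1\ge\|K1\|_q$ and $q>1$, we have $K1=1$.

Let $h$ be a polynomial with $\int h\,d\beta=0$. Then $\|1+zh\|_p^q=1+O(|z|^2)$, which by (H) forces $\int Kh\,d\alpha=0$. The average of $\|1+zh\|_p^q$ over the circle $|z|=\varepsilon$ is
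$$1+\tfrac{pq}4\varepsilon^2\|h\|_2^2+o(\varepsilon^2).$$
For each $w\in\mathbb C$, the average of $|1+zw|^q-1$ over the same circle is nonnegative and equals $\frac{q^2}4\varepsilon^2|w|^2+o(\varepsilon^2)$. So (H) and Fatou's lemma give $\|Kh\|_2^2\le(p/q)\|h\|_2^2$.

Extend $K$ by continuity, and by zero on the orthogonal complement of the polynomials. The result is a unital contraction with $r(K)\le\sqrt{p/q}$. Thus Theorem 2 applies to every operator in Gonçalves's transference principle. For $p<q$ it gives
$$\Delta_N(K)\le C\,\frac q{q-p}\sqrt{\frac mN}\,,$$
and the hypothesis $r(K)<1$ of Theorem 3 holds automatically.
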